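\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip=15pt

\title[Isotropy groups and stability of pullbacks]{Isotropy groups and stability of
pullbacks under ramified coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a finite separable map $f\colon C\to D$ of irreducible smooth projective curves over an
algebraically closed field. By a theorem of Biswas and Parameswaran, pullback by $f$ preserves
stability of vector bundles exactly when $f$ is genuinely ramified. We give a short proof, valid in all
characteristics. On the Galois closure of $f$, a destabilizing subbundle has to be preserved by
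every Galois automorphism with a fixed point, and when $f$ is genuinely ramified this forces it to
descend to $D$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic. By a \emph{curve} we mean an irreducible
smooth projective curve over $k$, and by a \emph{covering} a nonconstant separable morphism of curves.
Pullback by a covering $f\colon C\to D$ preserves semistability of vector bundles, but it can destroy
stability. Biswas and Parameswaran determined the coverings for which this never happens \cite{BP}.
This note gives a simpler proof of their result.

Let $X\to C\to D$ be the Galois closure of $f$. The coverings in question, called
\emph{genuinely ramified}, are described by each of the following equivalent conditions
(see Proposition \ref{prop-gen}, and Remark \ref{rem-other} for the other descriptions used in \cite{BP}):
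\begin{enumerate}
\item The bundle $f_*{\mathcal O}_C$ has ${\mathcal O}_D$ as its maximal semistable subbundle.

\item Every \'etale covering of $D$ through which $f$ factors has degree one.

\item The group ${\rm Gal}(X/D)$ is generated by ${\rm Gal}(X/C)$ together with the isotropy groups
of the points of $X$.
\end{enumerate}

The result to be proved is \cite[Theorem 1.1]{BP} (see Theorem \ref{thm-main}):

\begin{theorem}[Biswas--Parameswaran]\label{thm-intro}
A covering $f\colon C\to D$ pulls back all stable vector bundles on $D$ to stable vector bundles on $C$
if and only if it is genuinely ramified.
\end{theorem}

The substantial direction is ``if''. It comes from a descent statement (see Proposition
\ref{prop-desc}):

\begin{proposition}\label{prop-intro}
Suppose that $f$ is genuinely ramified and $E$ is a semistable vector bundle on $D$. Then each nonzero
subbundle of $f^*E$ of slope $\mu(f^*E)$ is the pullback of a subbundle of $E$.
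\end{proposition}

The argument is this. Let $T$ be the pullback to $X$ of such a subbundle. If
$\sigma\in{\rm Gal}(X/D)$ fixes a point $x$, then $T$ and $\sigma(T)$ have the same fiber at $x$. In
a semistable bundle, two subbundles of maximal slope that share one fiber are equal. So $T$ is preserved by
the isotropy groups. It is also preserved by ${\rm Gal}(X/C)$, hence by the whole Galois group, and
therefore it descends.

For $k={\mathbb C}$, the ``if'' direction can be deduced from the Narasimhan--Seshadri theorem, as
explained in \cite[\S~1]{BP}. For general $k$, both it and Proposition \ref{prop-intro} were asserted by
Parameswaran and Subramanian \cite[Lemma 3.5]{PS}. As pointed out in \cite{BP}, their argument assumes that
the socle descends along any covering, Galois or not. The proof in \cite{BP} has three stages.
First, for genuinely ramified Galois $f$, the components of $C\times_D C$ are used to embed
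$f^*((f_*{\mathcal O}_C)/{\mathcal O}_D)$ in a sum of line bundles of negative degree. Next, this is used to show,
without the Galois assumption, that $f^*$ is fully faithful on semistable bundles of a given slope.
Finally, a destabilizing subbundle is descended by means of socles and of an ideal in an endomorphism
algebra on the maximal \'etale subcovering of $X\to D$. The extensions to higher dimensions in
\cite[Theorem 2.5]{BDP} and to twisted reflexive sheaves in \cite[Theorem 3.2]{PW} adapt this method.

The proof below uses none of these three stages, and it treats Galois and non-Galois coverings together.
Its ingredients are familiar. Lemmas \ref{lem-point} and \ref{lem-galois} are standard. The trivial
action of isotropy groups on the fibers of a pullback is the easy half of Kempf's descent lemma. The closest
earlier use of this fact that we know is in the proof of \cite[Theorem 2.4]{BDP}, where it is applied to a trivial
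subsheaf of the pullback of $f_*{\mathcal O}_C$ in order to produce an \'etale covering. The simplification
here comes from applying it directly to the destabilizing subbundle. For the easy ``only if'' direction we keep
the example of \cite[\S~5]{BP}.

\section{Genuine ramification and isotropy groups}

A subbundle of a vector bundle $W$ on a curve is a subsheaf with locally free quotient. Subbundles
correspond bijectively to subspaces of the generic fiber of $W$. Points are closed points, $W_x$ is the
fiber of $W$ at $x$, and $\mu(W)=\deg(W)/{\rm rk}(W)$. We use three basic properties of semistability
(see \cite[\S\S~1.2--1.3]{HL}).
\begin{itemize}
\item[(S1)] Among the nonzero subsheaves of a bundle $W\neq0$ there is one which has the largest slope
and contains all others of that slope. It is a semistable subbundle, called the \emph{maximal semistable
subbundle} of $W$.

\item[(S2)] If $A$ and $B$ are semistable and $\mu(A)>\mu(B)$, then every homomorphism $A\to B$ is zero.

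\item[(S3)] If $W$ is semistable and $0\neq T\subsetneq W$ is a subbundle with $\mu(T)=\mu(W)$, then $T$
and $W/T$ are semistable of slope $\mu(W)$.
\end{itemize}

\begin{lemma}\label{lem-point}
Let $A$ and $B$ be semistable bundles on a curve, with $\mu(A)\geq\mu(B)$. A homomorphism $A\to B$ that
vanishes on the fiber at one point $x$ is zero.
\end{lemma}

\begin{proof}
It factors through $B(-x)$, which is semistable of slope $\mu(B)-1$. Apply (S2).
\end{proof}

From now on $f\colon C\to D$ is a covering. Let $X$ be the curve whose function field is a Galois
closure of $k(C)/k(D)$. Write $h\colon X\to C$ for the induced covering, and put
$$
F=f\circ h,\qquad \Gamma={\rm Gal}(X/D),\qquad H={\rm Gal}(X/C).
$$
For $x\in X$, let $\Gamma_x=\{\sigma\in\Gamma\mid\sigma(x)=x\}$ be its isotropy group.

If $E$ is a vector bundle on $D$, then $\Gamma$ acts on $F^*E=X\times_D E$ by
$\sigma(x,v)=(\sigma(x),v)$. Each $\sigma$ carries a subbundle $T\subset F^*E$ to a subbundle $\sigma(T)$
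of the same rank and degree. The group $\Gamma_x$ acts trivially on $(F^*E)_x$, so
\begin{equation}\label{eq-fiber}
\sigma(T)_x=T_x\qquad\text{for all }\sigma\in\Gamma_x.
\end{equation}

\begin{lemma}\label{lem-galois}
Let $E$ be a vector bundle on $D$.
\begin{enumerate}
\item Every $\Gamma$-invariant subbundle $T\subset F^*E$ equals $F^*E'$ for a subbundle $E'\subset E$.

\item If $E$ is semistable, then so are $F^*E$ and $f^*E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Galois descent of vector spaces for $k(X)/k(D)$, the generic fiber of $T$ is obtained by
extension of scalars from a subspace of the generic fiber of $E$. Let $E'\subset E$ be the corresponding subbundle.
The subbundles $T$ and $F^*E'$ have the same generic fiber, so they are equal.

(2) The maximal semistable subbundle of $F^*E$ is $\Gamma$-invariant by uniqueness, so it has the form
$F^*E'$. Since $\mu(E')\leq\mu(E)$, its slope is at most $\mu(F^*E)$. Thus $F^*E=h^*f^*E$ is semistable,
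and hence so is $f^*E$.
\end{proof}

If $\phi\colon Y\to D$ is an \'etale covering and $L$ is a line bundle on $Y$, then
\begin{equation}\label{eq-degree}
\deg(\phi_*L)=\deg(L).
\end{equation}
This follows from Riemann--Roch, since $\chi(\phi_*L)=\chi(L)$, while
$\chi({\mathcal O}_Y)=\deg(\phi)\chi({\mathcal O}_D)$ by the Hurwitz formula.

\begin{definition}[{\cite[Definition 2.5]{BP}}]\label{def-gen}
The covering $f$ is \emph{genuinely ramified} when the maximal semistable subbundle of
$f_*{\mathcal O}_C$ equals its subsheaf ${\mathcal O}_D$.
\end{definition}

The equivalence of the first two conditions below is known (\cite[Lemma 3.2]{PS},
\cite[Proposition 2.6]{BP}). By passing through the third, we avoid having to show that the maximal
semistable subbundle is a subalgebra.

\begin{proposition}\label{prop-gen}
The following are equivalent:
\begin{enumerate}
\item The covering $f$ is genuinely ramified.

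\item Every \'etale covering $\phi\colon Y\to D$ through which $f$ factors has degree one.

\item The subgroups $H$ and $\Gamma_x$, $x\in X$, together generate $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)~$\Longrightarrow$~(2): The subsheaf $\phi_*{\mathcal O}_Y\subset f_*{\mathcal O}_C$ has degree zero
by \eqref{eq-degree}. By (S1) it lies in ${\mathcal O}_D$, so its rank $\deg(\phi)$ is one.

(2)~$\Longrightarrow$~(3): Let $K$ be the group that these subgroups generate. Since $H\subset K$, the map $f$
factors through $\phi\colon X/K\to D$. The ramification index of a Galois covering at a point, tame or wild, is the
order of the isotropy group. As $\Gamma_x\subset K$, the coverings $X\to X/K$ and $X\to D$ have the same
index at every $x$. Ramification indices are multiplicative, so $\phi$ is \'etale. Hence
$[\Gamma:K]=\deg(\phi)=1$.

(3)~$\Longrightarrow$~(1): Let $V$ be the maximal semistable subbundle of $f_*{\mathcal O}_C$. We have
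$\mu(V)\geq0$, because ${\mathcal O}_D\subset f_*{\mathcal O}_C$. View sections of $V$ over an open set $U$ as
$H$-invariant functions on $F^{-1}(U)$. For $x\in X$ and $\sigma\in\Gamma_x$, consider the
${\mathcal O}_D$-linear map
$$
V\longrightarrow F_*{\mathcal O}_X,\qquad v\longmapsto v\circ\sigma-v.
$$
Its adjoint $F^*V\to{\mathcal O}_X$ vanishes on the fiber at $x$, since $v(\sigma(x))=v(x)$. By Lemmas
\ref{lem-galois}(2) and \ref{lem-point}, the adjoint is zero, and hence so is the map itself. Thus the
sections of $V$ are invariant under $H$ and under every $\Gamma_x$, hence under $\Gamma$. This means that
$V\subset{\mathcal O}_D$, and $\mu(V)\geq0$ forces equality.
\end{proof}

\section{Pullback of stable bundles}

\begin{proposition}\label{prop-desc}
Suppose that $f$ is genuinely ramified and $E$ is a semistable vector bundle on $D$. If
$S\subset f^*E$ is a nonzero subbundle with $\mu(S)=\mu(f^*E)$, then $S=f^*E'$ for a subbundle
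$E'\subset E$.
\end{proposition}

\begin{proof}
We may assume that $S\neq f^*E$. The bundle $F^*E$ is semistable by Lemma \ref{lem-galois}(2), and
$T=h^*S$ is an $H$-invariant subbundle of it with the same slope. For $x\in X$ and
$\sigma\in\Gamma_x$, consider the composition
$$
\sigma(T)\hookrightarrow F^*E\longrightarrow (F^*E)/T.
$$
Its source and target are semistable of equal slope by (S3), and it vanishes on the fiber at $x$ by
\eqref{eq-fiber}. So it is zero by Lemma \ref{lem-point}. As the subbundles $\sigma(T)$ and $T$ have the
same rank, we get $\sigma(T)=T$.

Proposition \ref{prop-gen}(3) now shows that $T$ is $\Gamma$-invariant. By Lemma \ref{lem-galois}(1)
there is a subbundle $E'\subset E$ with $h^*S=h^*f^*E'$ inside $F^*E$. Comparing generic fibers gives
$S=f^*E'$.
\end{proof}

\begin{theorem}\label{thm-stable}
If $f$ is genuinely ramified and $E$ is a stable vector bundle on $D$, then $f^*E$ is stable.
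\end{theorem}

\begin{proof}
By Lemma \ref{lem-galois}(2), $f^*E$ is semistable. Let $S\subset f^*E$ be a nonzero subbundle of slope
$\mu(f^*E)$. Proposition \ref{prop-desc} gives $S=f^*E'$, where necessarily $\mu(E')=\mu(E)$. Stability
of $E$ yields $E'=E$, so $S=f^*E$.
\end{proof}

\section{Characterizations of genuine ramification}

For the converse we reproduce the construction of \cite[Propositions 5.1 and 5.2]{BP}.

\begin{proposition}\label{prop-converse}
If $f$ is not genuinely ramified, then some stable vector bundle on $D$ has a pullback to $C$ that is
not stable.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-gen} we can write $f=\phi\circ\beta$, with $\phi\colon Y\to D$ an \'etale
covering of degree $n>1$. Choose a line bundle $L$ of degree one on $Y$, and put $E=\phi_*L$. Then $E$ has rank
$n$ and, by \eqref{eq-degree}, degree one.

Let $V$ be the maximal semistable subbundle of $E$. The inclusion $V\subset\phi_*L$ is adjoint to a nonzero
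homomorphism $\phi^*V\to L$. The bundle $\phi^*V$ is semistable, by Lemma \ref{lem-galois}(2) applied to $\phi$.
So (S2) gives $n\mu(V)\leq1$, that is, $\mu(V)\leq\mu(E)$. Thus $E$ is semistable. Having coprime rank
and degree, it is stable.

The evaluation map $\phi^*\phi_*L\to L$ is surjective, since $\phi$ is finite. Pulling it back by $\beta$
exhibits $\beta^*L$ as a quotient line bundle of $f^*E$, of degree
$\deg(\beta)=\deg(f)/n=\mu(f^*E)$. As $f^*E$ has rank $n>1$, it is not stable.
\end{proof}

Combining Theorem \ref{thm-stable} with Proposition \ref{prop-converse}, we obtain Theorem
\ref{thm-intro}:

\begin{theorem}\label{thm-main}
A covering $f\colon C\to D$ pulls back all stable vector bundles on $D$ to stable vector bundles on $C$
if and only if it is genuinely ramified.
\end{theorem}

\begin{remark}\label{rem-other}
Three further descriptions of genuine ramification are listed in \cite{BP}:
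\begin{itemize}
\item[(a)] $\pi_1^{\rm et}(C)\to\pi_1^{\rm et}(D)$ is onto;

\item[(b)] $H^0(C,f^*f_*{\mathcal O}_C)=k$;

\item[(c)] $C\times_D C$ is connected.
\end{itemize}
They were not needed above. So that Theorem \ref{thm-main} can be read with any of them as the
definition, we recall why they are equivalent to conditions (1) and (2) of Proposition \ref{prop-gen}.

The image of the map in (a) is closed, so it is a proper subgroup exactly when it lies in a proper open
subgroup. This happens exactly when $f$ lifts to a connected \'etale covering of $D$ of degree greater than one.
Hence (a) is equivalent to (2).

If (1) holds, the Harder--Narasimhan quotients of $(f_*{\mathcal O}_C)/{\mathcal O}_D$ have negative
slope. Their pullbacks to $C$ have no nonzero sections, by Lemma \ref{lem-galois}(2) and (S2), and (b) follows.
Flat base change identifies $H^0(C,f^*f_*{\mathcal O}_C)$ with the ring of global functions on $C\times_D C$, so (b)
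implies (c). Finally, assume (c), and let $f$ factor through an \'etale covering $Y\to D$. Then
$Y\times_D Y$, being the image of $C\times_D C$, is connected. Its diagonal is open and closed, and is
therefore all of it. Thus $Y\to D$ has degree one, which is (2).
\end{remark}

\end{document}
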